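\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\imp}{\mathbin{\rightarrow}}
\newcommand{\bii}{\mathbin{\leftrightarrow}}
\newcommand{\coimp}{\mathbin{\dot{-}}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\str}{\mathord{\Uparrow}}
\newcommand{\Up}{\mathbf{Up}}
\newcommand{\Cm}{\mathbf{Cm}}
\newcommand{\Op}{\mathbf{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lint}{L_{\mathrm{int}}}
\newcommand{\LS}{L_{\mathrm{int}}^{S}}
\newcommand{\LK}{L_{\mathrm{K}}}
\newcommand{\LT}{L_{\mathrm{S4}}}
\newcommand{\Mbi}{L_{\mathrm{bi}}^{\mu}}
\newcommand{\Mtw}{L_{\mathrm{tw}}^{\mu}}
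\newcommand{\Mtop}{L_{\mathrm{top}}^{\mu}}
\newcommand{\cc}{\mathrm{c}}

\begin{document}

\title{The implicit connectives of intuitionistic and modal logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A connective is implicit, in the sense of X.~Caicedo, if it is uniquely determined by its axioms and rules. We describe the implicit connectives of Intuitionistic Logic that can be interpreted in its standard semantics. Those that exist in all complete Heyting algebras, or just in the open sets of the Cantor space, are equivalent to intuitionistic formulas. Those that exist in all Kripke frames are exactly the ones obtained from co-implication and least and greatest fixed points. Those that are given by axioms and exist in all finite Heyting algebras are exactly the ones obtained from Kuznetsov's successor; we show by an example that here existence cannot be weakened to conservativity. The same method characterizes the two-way modal $\mu$-calculus as the largest implicit expansion of the modal logic K over Kripke frames, and the topological $\mu$-calculus as the largest implicit expansion of S4 over topological spaces.
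\end{abstract}

\section{Introduction}

When axioms and rules are put forward as the definition of a new connective, two things are expected of them: that some operation satisfies them, and that only one does (\cite{Bel62}). The second requirement was given an algebraic treatment by X.~Caicedo and R.~Cignoli for Intuitionistic Logic $\Lint$ in \cite{CC01}, and by Caicedo for algebraizable logics in \cite{Cai04}. Connectives that meet it are called {\em implicit}. For example, the axioms
\begin{equation}\label{eq:succ}
x \imp Sx, \qquad (Sx \imp x) \imp x, \qquad Sx \imp (y \vee (y \imp x))
\end{equation}
are satisfied by at most one operation $S$ on any Heyting algebra. This is the {\em successor} of Kuznetsov (see \cite{KM86}), and it exists in every finite Heyting algebra. A second example is the {\em co-implication} $x \coimp y$ studied by Rauszer \cite{Rau74}, the least $z$ such that $x \leq y \vee z$. It is determined by one axiom and one rule, and it exists in every Kripke frame. The problem we address is to find {\em all} implicit connectives that exist in a given semantics.

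Complete answers are known for several logics of linearly ordered truth values. The successor generates the axiomatic implicit connectives of a finite Heyting chain \cite{CC01}, and Rational \L ukasiewicz Logic is the largest axiomatic implicit expansion of \L ukasiewicz Logic that is complete for $[0,1]$ \cite{Cai07}. Campercholi, Casta\~no, D\'{\i}az Varela and Gispert \cite{CCDG} isolated the {\em algebraic expansions}, in which the new connectives name unique solutions of systems of equations, and classified them for the logics of Abelian $\ell$-groups and perfect MV-algebras. As they point out, the successor is not of this kind. For $\Lint$ itself much less is known. Caicedo and Cignoli showed that an axiomatic implicit connective existing in {\em every} Heyting algebra is equivalent to a formula. Ertola Biraben and San Mart\'{\i}n \cite{ES11} examined a family of operations defined as minima and found that, up to interdefinability, it contains only terms, the successor, and the operations of Smetanich and of Gabbay \cite{Gab77}. To our knowledge no classification was available for finite, Kripke or topological semantics.

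We prove the following. There is no restriction on the number of new connectives, on their arities, or on the number and shape of the formulas that define them.
\begin{itemize}
\item An implicit expansion of $\Lint$ {\em by axioms} exists in all finite Heyting algebras if and only if it can be translated into the logic of the successor (Theorem \ref{thm:finite}). Hence one unary connective completes $\Lint$, in the sense that no new implicit connective can then be added conservatively by axioms. There is, however, a unary axiomatic implicit connective that is conservative over $\Lint$ and is not definable from the successor (Theorem \ref{thm:example}).
\item An implicit expansion of $\Lint$ by axioms and rules exists in all complete Heyting algebras if and only if it is equipollent to $\Lint$. Existence in the open sets of the Cantor space is already enough (Theorem \ref{thm:complete}).
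\item An implicit expansion of $\Lint$ by axioms and rules exists in all Kripke frames if and only if it can be translated into the $\mu$-calculus of implication and co-implication (Theorem \ref{thm:kripke}). With axioms alone nothing new is obtained.
\item For the modal logic K over Kripke frames the same role is played by the two-way $\mu$-calculus (Theorem \ref{thm:K}), and for S4 over topological spaces by the topological $\mu$-calculus (Theorem \ref{thm:S4}).
\end{itemize}
Thus, over Kripke frames, adjoints and fixed points account for every way of characterizing a connective uniquely.

The operations of an algebraic expansion are preserved by all homomorphisms. For implicit connectives this fails, and we rely on two weaker facts: the new operations are first-order definable, and they are preserved by automorphisms. In each case we present the algebras of interest as algebras of fixed elements of highly symmetric ones. This turns invariance under automorphisms into invariance under a kind of bisimulation, and brings the problem within reach of the ideas of Janin and Walukiewicz \cite{JW96} and of Dawar and Otto \cite{DO09} on monadic second-order logic.

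Section \ref{sec:prelim} contains the definitions and the basic properties of implicit connectives. In Section \ref{sec:fo} we give conditions under which a first-order operation on finite Heyting algebras is a term. These are applied to the successor in Section \ref{sec:succ} and to complete Heyting algebras in Section \ref{sec:complete}. The results involving $\mu$-calculi are proved in Section \ref{sec:mu}.

\section{Preliminaries}\label{sec:prelim}

Our references for Model Theory and for intuitionistic and modal logic are \cite{Hod93} and \cite{CZ97}. For fixed points see \cite{AN01}.

\subsection{Notation and basic definitions}

Logics are finitary and structural consequence relations. The {\em base logics} of this article are $\Lint$ and the global consequence relations $\LK$ and $\LT$ of the modal systems K and S4. They are algebraized by Heyting algebras, modal algebras and interior algebras, respectively, through the formula $x \bii y$ and the equation $x = 1$. A rule {\em holds} in an algebra if every assignment giving the value $1$ to its premises gives the value $1$ to its conclusion.

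For a point $x$ of a poset $X$ we put $\up x := \{y : y \geq x\}$ and $\str x := \{y : y > x\}$. The Heyting algebra of up-sets of $X$ is denoted by $\Up(X)$; every finite Heyting algebra has this form. The {\em Kripke frames} of $\Lint$ are the nonempty posets. A map $g\colon X \to Y$ between posets is
\begin{itemize}
\item a {\em p-morphism} if $g(\up x) = \up g(x)$ for all $x$,
\item a {\em strict p-morphism} if $g(\str x) = \str g(x)$ for all $x$.
\end{itemize}
Surjectivity is not required. Strict p-morphisms are p-morphisms, and a p-morphism $g$ induces a homomorphism $g^{-1}\colon \Up(Y) \to \Up(X)$. We write $\Spec \mathbf{A}$ for the poset of prime filters of a Heyting algebra $\mathbf{A}$. If $\mathbf{A} \subseteq \mathbf{B}$, then $P \mapsto P \cap A$ is a p-morphism of $\Spec \mathbf{B}$ onto $\Spec \mathbf{A}$.

The Heyting algebra of open sets of a space $X$ is denoted by $\Op(X)$. If $W$ is a set with a binary relation, or a topological space, $\Cm(W)$ is the modal algebra of all its subsets; in the second case $\Box$ is the interior.

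\subsection{Expansions by implicit connectives}

Let $L$ be a logic that contains a base logic and has some new connectives, and let $L'$ be a copy of $L$ in which each new connective $f$ is renamed $f'$. Following \cite{Cai04}, we call $L$ an {\em implicit expansion} of the base logic if $f(\bar{x}) \bii f'(\bar{x})$ is a theorem of the least logic containing $L$ and $L'$, for every new $f$. An expansion of $\Lint$ is {\em axiomatic} if it is obtained by adding axiom schemes, so that modus ponens is its only rule. Given implicit expansions $L$ and $M$, we write $L + M$ for the least logic containing both, after making their new symbols disjoint. It is again implicit, and it is axiomatic if $L$ and $M$ are.

By \cite[Theorem 1]{Cai04}, an implicit expansion $L$ is algebraizable through $x \bii y$ and $x = 1$. Its equivalent algebraic semantics consists of the expansions of algebras of the base logic in which all rules of $L$ hold. An algebra $\mathbf{A}$ of the base logic has at most one such expansion. If it has one we say that $L$ {\em exists} in $\mathbf{A}$, and write $f^{\mathbf{A}}$ for the new operations. We say that $L$ is {\em complete} for a class $\mathcal{C}$ of algebras in which it exists if every finitary rule that holds in the expansions of the members of $\mathcal{C}$ belongs to $L$.

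\begin{lemma}\label{lem:basic}
Let $L$ be an implicit expansion of a base logic.
\begin{enumerate}
\item For each new connective $f$ there is a first-order formula of the base language that defines the graph of $f^{\mathbf{A}}$ in every $\mathbf{A}$ in which $L$ exists.
\item If $L$ exists in each $\mathbf{A}_i$, then it exists in $\prod_i \mathbf{A}_i$, and the new operations are computed coordinatewise.
\item Suppose $L$ exists in $\mathbf{B}$, and $h\colon \mathbf{A} \to \mathbf{B}$ is an embedding whose image is the set of elements fixed by some group of automorphisms of $\mathbf{B}$. Then $L$ exists in $\mathbf{A}$ and $h$ preserves the new operations.
\item Suppose $L$ is an axiomatic expansion of $\Lint$ that exists in $\mathbf{A}$, and $h\colon \mathbf{A} \to \mathbf{B}$ is a surjective homomorphism. Then $L$ exists in $\mathbf{B}$ and $h$ preserves the new operations.
\end{enumerate}
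\end{lemma}

\begin{proof}
Item 1.\ is Beth's definability theorem, applied to the quasivariety that algebraizes $L$. Item 2.\ holds because this quasivariety is closed under products and expansions are unique. By 1., the automorphisms of $\mathbf{B}$ preserve the new operations, so the fixed elements in 3.\ form a subalgebra of the expansion of $\mathbf{B}$. This proves 3. For 4., algebraizability gives $\{x_i \bii y_i\}_i \vdash_L f(\bar{x}) \bii f(\bar{y})$. By the deduction theorem, every Heyting congruence of $\mathbf{A}$ is compatible with $f^{\mathbf{A}}$. The axioms of $L$ are identities, so they hold in the quotient.
\end{proof}

Item 4.\ comes from \cite{CC01}. The counterpart of 3.\ for $\forall\exists!$-sentences is central in \cite{CV11}.

We compare expansions as in \cite{CCDG}. A {\em morphism} from $L$ to $M$ assigns to each new connective $f$ of $L$ a formula $\sigma(f)(\bar{x})$ of $M$ in such a way that the induced translation, which fixes the base connectives, sends rules of $L$ to rules of $M$.

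\begin{lemma}\label{lem:morphism}
Let $L$ and $M$ be implicit expansions of the same base logic.
\begin{enumerate}
\item If $\sigma$ is a morphism from $L$ to $M$, then $L$ exists wherever $M$ does, and $f(\bar{x}) \bii \sigma(f)(\bar{x})$ is a theorem of $L + M$.
\item Suppose that $L$ and $M$ exist in all members of $\mathcal{C}$, that $M$ is complete for $\mathcal{C}$, and that each new connective $f$ of $L$ agrees throughout $\mathcal{C}$ with a formula $\sigma(f)$ of $M$. Then $\sigma$ is a morphism from $L$ to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1., if $M$ exists in $\mathbf{A}$, the operations $\sigma(f)^{\mathbf{A}}$ satisfy the rules of $L$. So $L$ exists in $\mathbf{A}$ and $f^{\mathbf{A}} = \sigma(f)^{\mathbf{A}}$. The last assertion follows since $L + M$ is algebraizable. In 2., the translation of a finitary rule of $L$ holds throughout $\mathcal{C}$, and so it belongs to $M$.
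\end{proof}

In particular, if $L$ has a morphism to the base logic, then $L$ is conservative and each new connective is provably equivalent to a base formula. In this case $L$ is {\em equipollent} to the base logic.

\subsection{Some examples}

\subsubsection{The successor.}

Let $\LS$ be the expansion of $\Lint$ by the axioms \eqref{eq:succ}, also known as the Kuznetsov--Muravitsky logic. It is implicit, since two successors satisfy $Sx \leq S'x \vee (S'x \imp x) \leq S'x$. For a finite poset $X$ it exists in $\Up(X)$, where
$$S(U) = \{x : \str x \subseteq U\}.$$
We call its formulas {\em $S$-terms}. If $P$ and $Q$ are prime filters of an algebra with successor, then
\begin{equation}\label{eq:filters}
P \subsetneq Q \text{ and } Sa \in P \quad \text{imply} \quad a \in Q.
\end{equation}
Indeed, for $b \in Q \setminus P$ the third axiom gives $b \imp a \in P$. The next result is due to Muravitsky \cite{Mur81}; we include a short proof.

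\begin{lemma}\label{lem:fmp}
The logic $\LS$, like $\Lint$, is complete for finite Heyting algebras.
\end{lemma}

\begin{proof}
Suppose a finitary rule fails in $(\mathbf{B},S)$, and let $\Sigma$ be the set of values of its subformulas. Order the finite set $Y := \{P \cap \Sigma : P \in \Spec \mathbf{B}\}$ by the transitive closure of $\{(P \cap \Sigma, Q \cap \Sigma) : P \subseteq Q\}$, and for $a \in \Sigma$ put $h(a) := \{y \in Y : a \in y\}$. As in any filtration, $h(a) = Y$ only for $a = 1$, and $h$ preserves each Heyting operation whose arguments and value lie in $\Sigma$. Let $a, Sa \in \Sigma$. By \eqref{eq:filters} we have $h(Sa) \subseteq S(h(a))$. If $Sa \notin P$, then $Sa \imp a \notin P$, so some $Q \supseteq P$ contains $Sa$ and omits $a$. Then $Q \cap \Sigma > P \cap \Sigma$, and $P \cap \Sigma \notin S(h(a))$. Thus $h(Sa) = S(h(a))$, and the rule fails in $\Up(Y)$.
\end{proof}

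\subsubsection{Adjoints and fixed points.}

We consider three languages with least and greatest fixed points $\mu y.\varphi$ and $\nu y.\varphi$, which may be formed when $y$ occurs only positively in $\varphi$.
\begin{itemize}
\item The {\em bi-intuitionistic $\mu$-calculus} has the connectives $0,1,\wedge,\vee,\imp,\coimp$. Polarity is reversed in the first argument of $\imp$ and in the second argument of $\coimp$. It is interpreted in the algebras $\Up(W)$, with $U \coimp V := \up(U \setminus V)$.
\item The {\em two-way $\mu$-calculus} \cite{Koz83,Var98} has the Boolean connectives, the modalities $\Box,\lozenge$ of a relation $R$ and the modalities $\blacksquare,\blacklozenge$ of $R^{-1}$. It is interpreted in the algebras $\Cm(W,R)$.
\item The {\em topological $\mu$-calculus} \cite{GH16} has the Boolean connectives and $\Box,\lozenge$. It is interpreted in the algebras $\Cm(X)$, for $X$ a topological space.
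\end{itemize}
To regard them as logics, take an $n$-ary connective $[\varphi]$ for each formula $\varphi(x_1,\ldots,x_n)$, and take all finitary rules that hold in the intended algebras. We denote the resulting expansions of $\Lint$, $\LK$ and $\LT$ by $\Mbi$, $\Mtw$ and $\Mtop$. By definition, each of them is complete for its intended algebras.

These expansions are implicit, as one sees by induction on $\varphi$. The case of a base connective is clear. For $\varphi = \mu y.\psi$ we have
$$\vdash [\psi](\bar{x},[\varphi](\bar{x})) \imp [\varphi](\bar{x}) \qquad \text{and} \qquad [\psi](\bar{x},y) \imp y \vdash [\varphi](\bar{x}) \imp y.$$
Substituting $[\varphi]'(\bar{x})$ for $y$ and using the inductive hypothesis yields $[\varphi](\bar{x}) \imp [\varphi]'(\bar{x})$, and the converse is symmetric. The remaining cases are alike, since $\alpha \coimp \beta$ is the least $y$ with $\alpha \leq \beta \vee y$, and $\blacklozenge\alpha$ is the least $y$ with $\alpha \leq \Box y$, while $\nu$ and $\blacksquare$ are dual to $\mu$ and $\blacklozenge$.

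\section{First-order operations on finite Heyting algebras}\label{sec:fo}

Throughout this section $f$ is an $n$-ary operation defined on all finite Heyting algebras by a single first-order formula. We say that $f$ {\em commutes} with a p-morphism $g$ if $g^{-1}$ preserves $f$. We show that commuting with enough p-morphisms forces $f$ to be a term. This is an intuitionistic counterpart of the results of Dawar and Otto \cite{DO09} on bisimulation-invariant monadic second-order properties of finite transitive frames. We give a direct proof.

A {\em model} is a finite poset $X$ with up-sets $\bar{U} = (U_1,\ldots,U_n)$. The {\em colour} of a point is $c(x) := \{i : x \in U_i\}$.

\begin{lemma}\label{lem:recursion}
Suppose $f$ commutes with the strict p-morphisms between finite posets. Then there are finite sets $\Theta_0 \subseteq \Theta$ and a function $F$, taking a colour and a subset of $\Theta$ to an element of $\Theta$, with the following property. If in a model we define, from the top down,
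$$D(x) := \{\theta(y) : y > x\}, \qquad \theta(x) := F(c(x),D(x)),$$
then $f(\bar{U}) = \{x : \theta(x) \in \Theta_0\}$.
\end{lemma}

\begin{proof}
The Heyting operations are definable from the order, so $f(\bar{x}) = 1$ is expressed by a formula in the language of posets. Let $q$ be its quantifier rank. Let $\Theta$ be the finite set of classes of finite posets with $n$ distinguished elements under equivalence for sentences of rank at most $q$, and let $\Theta_0$ consist of the classes that satisfy our formula.

Playing Ehrenfeucht--Fra\"{\i}ss\'e games coordinatewise shows that direct products make $\Theta$ a commutative monoid. Fix $N \geq 1$ such that $\theta^N$ is idempotent for every $\theta \in \Theta$. Given a colour $c$, consider the construction that adds a new top to a poset and moves the $i$-th distinguished element to it for each $i \in c$. This also respects the games, so it induces a map $\theta \mapsto \theta^{(c)}$ on $\Theta$. Put
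$$F(c,D) := \Bigl(\prod_{\theta \in D} \theta^N\Bigr)^{(c)}.$$

For a point $x$ of a model let $T(x)$ be the tree with a least node labelled $x$, above which lie $N$ disjoint copies of $T(y)$ for each $y > x$. The labelling $\pi\colon T(x) \to X$ is a strict p-morphism. Hence $x \in f(\bar{U})$ if and only if $f(\pi^{-1}\bar{U})$ contains the root, that is, equals $1$. Now $\Up(T(x))$ is obtained by adding a top to $\prod_{y > x} \Up(T(y))^N$. Since the $\theta^N$ are idempotent, it follows by induction that the class of $(\Up(T(x)),\pi^{-1}\bar{U})$ is $\theta(x)$.
\end{proof}

\begin{lemma}\label{lem:recursion2}
Suppose $f$ commutes with all p-morphisms between finite posets, and let $\Theta,\Theta_0,F$ be as above. For each colour $c$ there is a map $C_c$ on the subsets of $\Theta$, satisfying $D \subseteq C_c(D) = C_c(C_c(D))$, such that if in a model we define
$$E(x) := C_{c(x)}\Bigl(\bigcup_{y > x} E(y)\Bigr),$$
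then $f(\bar{U}) = \{x : F(c(x),E(x)) \in \Theta_0\}$.
\end{lemma}

\begin{proof}
Let $m := |\Theta|$, and let $C_c$ be the $m$-th iterate of $\Gamma_c(D) := D \cup \{F(c,D)\}$. Then $\Gamma_c C_c = C_c$, so $C_c$ is idempotent and $F(c,C_c(D)) \in C_c(D)$.

Given a model on $X$, order $X \times \{0,\ldots,m\}$ lexicographically and give $(x,i)$ the colour $c(x)$. The projection onto $X$ is a p-morphism, so $x \in f(\bar{U})$ if and only if $\theta(x,0) \in \Theta_0$. It remains to see that $D(x,0) = E(x)$. Since $D(x,i-1) = \Gamma_{c(x)}(D(x,i))$, we have $D(x,0) = C_{c(x)}(D(x,m))$ and $\theta(x,0) \in D(x,0)$. Thus $D(y,0)$ is the set of values of $\theta$ on $\up(y,0)$, and $D(x,m) = \bigcup_{y > x} D(y,0)$. So $x \mapsto D(x,0)$ satisfies the recursion defining $E$.
\end{proof}

\begin{theorem}\label{thm:terms}
Let $f$ be an operation defined on all finite Heyting algebras by one first-order formula.
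\begin{enumerate}
\item If $f$ commutes with the strict p-morphisms between finite posets, then there is an $S$-term that agrees with $f$ on all finite Heyting algebras.
\item If $f$ commutes with all p-morphisms between finite posets, then there is a Heyting term that agrees with $f$ on all finite Heyting algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose a set of points $Z$ is specified in each model. Call $Z$ {\em definable} if it is given in all models by one and the same Boolean combination of terms in $\bar{U}$, where terms are $S$-terms in the proof of 1.\ and Heyting terms in the proof of 2. A map into a fixed finite set is definable if its fibres are. If $Z$ is definable, then $\Box Z := \{x : \up x \subseteq Z\}$ is given by a term. To see this, write $Z$ in conjunctive normal form and use $\Box(s^\cc \cup t) = s \imp t$, where $s^\cc$ is the complement of $s$. As $f(\bar{U}) = \Box f(\bar{U})$, it suffices to show that the map $x \mapsto D(x)$ is definable in case 1., and that $x \mapsto E(x)$ is definable in case 2. Note that the values of both maps shrink as $x$ goes up.

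We prove 1. We show by induction on $|K|$ that $\{x : D(x) = K\}$ is definable for each $K \subseteq \Theta$. By the inductive hypothesis, the set $V := \{x : D(x) \subsetneq K\}$ and the map
$$\tilde{\theta}(x) := \begin{cases} F(c(x),D(x)) & \text{if } x \in V, \\ F(c(x),K) & \text{otherwise} \end{cases}$$
are definable. Clearly $\tilde{\theta}(y) = \theta(y)$ whenever $D(y) \subseteq K$. We claim that
$$D(x) \subseteq K \iff \tilde{\theta}(y) \in K \text{ for all } y > x.$$
If $D(x) \subseteq K$ and $y > x$, then $D(y) \subseteq K$, so $\tilde{\theta}(y) = \theta(y) \in K$. If $D(x) \not\subseteq K$, take a maximal $y > x$ with $\theta(y) \notin K$. Then $D(y) \subseteq K$, so $\tilde{\theta}(y) \notin K$. By the claim, $\{x : D(x) = K\} = S(\Box\, \tilde{\theta}^{-1}(K)) \setminus V$, which is definable.

We turn to 2., and show in the same way that $\{x : E(x) = K\}$ is definable. By the inductive hypothesis, $V := \{x : E(x) \subsetneq K\}$ and the restriction of $E$ to $V$ are definable. Hence so is the map
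$$H(x) := \bigcup \{E(y) : y \geq x,\ y \in V\}.$$
Call a point $x \notin V$ {\em stable} if $c(y) = c(x)$ and $H(y) = H(x)$ for all $y \geq x$ outside $V$. The set of stable points is definable. For stable $x$ we have $E(x) = C_{c(x)}(H(x))$, by induction from the top. Indeed, the points $y > x$ outside $V$ are stable, so $\bigcup_{y > x} E(y)$ is either $H(x)$ or $C_{c(x)}(H(x))$, and $C_{c(x)}$ is idempotent. Consider the definable map
$$\tilde{E}(x) := \begin{cases} E(x) & \text{if } x \in V, \\ C_{c(x)}(H(x)) & \text{if } x \text{ is stable}, \\ C_{c(x)}(K) & \text{otherwise.} \end{cases}$$
If $E(y) \subseteq K$ for all $y > x$, then $\tilde{E}(x) = E(x)$. Only the third case needs checking. There some $y > x$ lies outside $V$, so $E(y) = K$ and $\bigcup_{y > x} E(y) = K$. It follows that
$$E(x) \subseteq K \iff \tilde{E}(y) \subseteq K \text{ for all } y \geq x.$$
In fact, if $E(x) \subseteq K$, then $\tilde{E}$ and $E$ agree on $\up x$. Otherwise they agree at a maximal $y \geq x$ with $E(y) \not\subseteq K$. So $\{x : E(x) = K\} = \Box\{y : \tilde{E}(y) \subseteq K\} \setminus V$ is definable.
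\end{proof}

\begin{corollary}\label{cor:trivial}
Let $L$ be an implicit expansion of $\Lint$ that exists in all finite Heyting algebras. If its new operations commute with all p-morphisms between finite posets, then $L$ is equipollent to $\Lint$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:basic}.1, Theorem \ref{thm:terms}.2 and Lemma \ref{lem:morphism}.2.
\end{proof}

Homomorphisms preserve unique solutions of systems of equations. So the corollary applies to every algebraic expansion of $\Lint$, in the sense of \cite{CCDG}, that exists in all finite Heyting algebras.

\section{Axiomatic expansions and the logic of the successor}\label{sec:succ}

In this section we show that $\LS$ is the largest axiomatic implicit expansion of $\Lint$ that exists in all finite Heyting algebras. We then construct a conservative one that does not translate into it.

\subsection{The expansions that exist in finite Heyting algebras}

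\begin{lemma}\label{lem:closed}
Let $L$ be an axiomatic implicit expansion of $\Lint$, and suppose $L$ and $\LS$ exist in $\mathbf{B}$. Then every finite subalgebra $\mathbf{A}$ of $(\mathbf{B},S)$ is closed under the new operations of $L$.
\end{lemma}

\begin{proof}
We may assume that $A$ generates $\mathbf{B}$ under the operations of $L + \LS$, and we must prove $A = B$. Let $g\colon \Spec \mathbf{B} \to \Spec \mathbf{A}$ be the restriction map. A bijective p-morphism is an isomorphism, so it is enough to show that $g$ is one-to-one.

First, $P \subsetneq Q$ implies $g(P) \subsetneq g(Q)$. Indeed, let $a$ be the greatest element of $A \setminus P$. Since $a \neq 1$, the axioms \eqref{eq:succ} give $Sa > a$. Thus $Sa \in P$, and $a \in Q$ by \eqref{eq:filters}.

Suppose $g$ is not one-to-one, and let $y \in \Spec \mathbf{A}$ be maximal with two distinct preimages $P$ and $P'$. Each $z > y$ has a single preimage, which lies above both $P$ and $P'$ because $g$ is a p-morphism. Together with the previous paragraph this gives $\str P = g^{-1}(\str y) = \str P'$. Hence $W := \up P \cup \up P'$ is a finite up-set, and the transposition of $P$ and $P'$ is an automorphism of $W$.

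The map $h(b) := \{Q \in W : b \in Q\}$ is a homomorphism of $\mathbf{B}$ onto $\Up(W)$. By items 3.\ and 4.\ of Lemma \ref{lem:basic}, the elements $b$ for which $h(b)$ is fixed by the transposition are closed under the operations of $L + \LS$. They include $A$, so they exhaust $B$. This means that $P = P'$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $L$ be an axiomatic implicit expansion of $\Lint$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $L$ exists in every finite Heyting algebra,
\item there is a morphism from $L$ to $\LS$,
\item $L + \LS$ is conservative over $\LS$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $g\colon X \to Y$ be a strict p-morphism between finite posets. Then $g^{-1}$ preserves $S$, so it is a surjection onto a subalgebra of $(\Up(X),S)$ followed by an inclusion. The surjection preserves the new operations by Lemma \ref{lem:basic}.4, and the inclusion does by Lemma \ref{lem:closed}. By Lemma \ref{lem:basic}.1 and Theorem \ref{thm:terms}.1, each new connective agrees with an $S$-term on finite Heyting algebras. Now apply Lemmas \ref{lem:morphism}.2 and \ref{lem:fmp}.

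$(ii)\Rightarrow(iii)$. The morphism extends to one from $L + \LS$ to $\LS$ that fixes all $S$-terms.

$(iii)\Rightarrow(i)$. Let $\mathbf{A}$ be a finite Heyting algebra. Take a variable $x_a$ for each $a \in A$, and let $\Gamma$ consist of the formulas $o(x_{a_1},\ldots,x_{a_k}) \bii x_{o(a_1,\ldots,a_k)}$, for $o$ a basic operation of $(\mathbf{A},S)$. For $a \neq 1$ the rule $\Gamma \vdash x_a$ fails in $(\mathbf{A},S)$, so by $(iii)$ it does not belong to $L + \LS$. Hence there are an algebra $\mathbf{B}_a$ in which $L + \LS$ exists and a homomorphism $h_a\colon (\mathbf{A},S) \to (\mathbf{B}_a,S)$ with $h_a(a) \neq 1$. These maps embed $(\mathbf{A},S)$ in the product of the $(\mathbf{B}_a,S)$, and Lemma \ref{lem:closed} shows that $L$ exists in $\mathbf{A}$.
\end{proof}

\begin{corollary}\label{cor:KM}
Let $L$ be an axiomatic implicit expansion of $\Lint$ that contains $\LS$ and is conservative over it. Then every connective of $L$ is provably equivalent in $L$ to an $S$-term.
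\end{corollary}

\begin{proof}
The logic $L + \LS$ only adds to $L$ a second name for the successor. So $(iii)$ holds, and Lemma \ref{lem:morphism}.1 applies.
\end{proof}

\subsection{A connective beyond the successor}

Consider the $S$-terms
\begin{align*}
x^+ & := Sx \wedge \neg\neg x, \\
r(x) & := \bigl((x^{++} \imp x^+) \wedge (\neg x \imp S0)\bigr) \imp \bigl((x^+ \imp x) \vee \neg\neg x\bigr), \\
l(x) & := S\,r(x), \\
w(x,y) & := \bigl((S\,l(x) \wedge y) \imp l(x)\bigr) \vee \bigl(S\,l(x) \imp (l(x) \vee y)\bigr).
\end{align*}
Let $L^*$ be the expansion of $\LS$ by a unary connective $f$ and the axioms
\begin{equation}\label{eq:star}
f(x) \imp w(x,y), \qquad w(x,f(x^+)) \imp f(x).
\end{equation}
They make $f(x)$ the least value of $w(x,\cdot)$, so $L^*$ is an axiomatic implicit expansion of $\Lint$. Observe that $r(x) = 1$ implies $w(x,y) = 1$ for all $y$.

\begin{theorem}\label{thm:example}
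The logic $L^*$ is conservative over $\Lint$, and $f(x)$ is not equivalent in $L^*$ to any $S$-term. In particular, there is no morphism from $L^*$ to $\LS$.
\end{theorem}

\begin{proof}
For a finite poset $X$ let $X' := X \times \{0,1\}$, ordered lexicographically. We show that $r(u) = 1$ for every up-set $u$ of $X'$. A point $p$ outside $(u^+ \imp u) \vee \neg\neg u$ lies below a point of $u^+ \subseteq \neg\neg u$, and hence below a point of $u$. It also lies below a maximal point $(y,1)$ of $X'$ that belongs to $\neg u$. So $p \neq (y,1)$, and $p \leq (y,0)$. As $(y,0) \in \neg u \setminus S0$, we get $p \notin \neg u \imp S0$, as required. Thus $L^*$ exists in $\Up(X')$, with $f$ constantly $1$. Since $\Up(X)$ embeds in $\Up(X')$, conservativity follows.

For the second assertion let $X_N$ be the poset with points $m$, $d_0,\ldots,d_N$ and $e_k,a_k,b_k$ $(1 \leq k \leq N)$, whose order is generated by
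\begin{gather*}
d_k < d_{k-1}, \quad e_k < m, \quad e_k < d_k, \quad a_k < e_k, \quad b_k < e_k \qquad (1 \leq k \leq N), \\
a_k < a_{k+1}, \quad a_k < b_{k+1}, \quad b_k < b_{k+1} \qquad (1 \leq k < N).
\end{gather*}
For $1 \leq n \leq N$ consider the up-sets
$$u_n := \{d_0,\ldots,d_{n-1}\}, \qquad v_n := X_N \setminus \{a_1,\ldots,a_{n-1}\}, \qquad \delta := \{d_0,\ldots,d_N\}.$$
An up-set $u$ other than the $u_n$ either is one of $\emptyset$, $\{m\}$, $\delta$, or contains both $m$ and $d_0$. In the first case $u^+ = u$, and in the second $\neg\neg u = 1$. In both cases $r(u) = 1$.

Now let $n \leq N - 2$. We have $\neg u_n = \{m\}$, $\neg\neg u_n = \delta$, $u_n^+ = u_{n+1}$ and $u_n^{++} = u_{n+2}$. The only point outside $\delta$ that lies below $d_n$ and not below $d_{n+1}$ is $e_n$. So $r(u_n)$ is the complement of $\down e_n$. Hence $l(u_n)$ is the complement of $\{a_k,b_k : k \leq n\}$, and $S\,l(u_n) \setminus l(u_n) = \{a_n,b_n\}$. Since $\down a_n \cap \down b_n = \{a_1,\ldots,a_{n-1}\}$, we obtain
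$$w(u_n,y) = \begin{cases} v_n & \text{if $y$ contains exactly one of $a_n,b_n$}, \\ 1 & \text{otherwise.} \end{cases}$$
In particular $w(u_n,v_{n+1}) = v_n \leq w(u_n,y)$ for all $y$.

Let $\mathbf{B}$ be a nonprincipal ultraproduct of the algebras $(\Up(X_N),S)$, and keep the names $u_n$, $v_n$ $(n = 1,2,\ldots)$ and $\delta$ for the corresponding elements. Put
$$A := \bigl\{b \in B : b \wedge \delta \in \{0,u_1,u_2,\ldots\} \cup \{\delta\}\bigr\}.$$
Restriction to $\delta$ is a homomorphism of $\mathbf{B}$ onto a chain with successor, and $A$ is the preimage of a subalgebra. So $A$ is a subalgebra of $\mathbf{B}$, and it contains all $u_n$ and $v_n$. By \L o\'s's theorem, each $u \in B$ with $r(u) \neq 1$ satisfies $0 < u < \delta$; if $u \in A$, it is therefore one of the $u_n$. Define $f(u_n) := v_n$, and $f(u) := 1$ for every other $u \in A$. The computations above show that \eqref{eq:star} holds.

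Finally, the map $g\colon X_N \to X_N$ that sends each $a_k$ to $b_k$ and fixes the other points is a strict p-morphism with $g^{-1}(u_2) = u_2$. So $g^{-1}$ fixes $t(u_2)$ for every $S$-term $t$, whereas $g^{-1}(v_2) = X_N \neq v_2$. Thus $t(u_2) \neq v_2$ for all $N \geq 2$, and $t(u_2) \neq f(u_2)$ in $A$. The last assertion follows from Lemma \ref{lem:morphism}.1.
\end{proof}

Hence the conservativity hypothesis in Corollary \ref{cor:KM} cannot be dropped, nor replaced by conservativity over $\Lint$.

\section{Implicit connectives of complete Heyting algebras}\label{sec:complete}

From now on arbitrary rules are allowed. Our aim is to realize the finite Heyting algebras, and the embeddings between them, by invariant open subsets of the Cantor space $C := 2^\omega$.

Give a finite poset $X$ the topology of up-sets. Call $\pi\colon C \to X$ {\em good} if it is continuous, open and onto, and no fibre of $\pi$ has an isolated point. In this case $\pi^{-1}$ embeds $\Up(X)$ in $\Op(C)$. Representations of this kind go back to \cite{MT44}, and the homogeneity used below is of the type studied in \cite{Pie72}.

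\begin{lemma}\label{lem:cantor}
Let $X$ be a nonempty finite poset.
\begin{enumerate}
\item There is a good map $\pi\colon C \to X$.
\item If $\pi$ is good and $g\colon X \to Y$ is a surjective p-morphism, then $g\pi$ is good.
\item If $\pi$ is good, then the image of $\pi^{-1}\colon \Up(X) \to \Op(C)$ consists of the open sets invariant under all homeomorphisms $h$ of $C$ with $\pi h = \pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_X$ be the closed subspace of non-decreasing sequences in the countable power of the discrete set $X$. The map that sends a sequence to its eventual value is continuous, open and onto. Compose it with the projection from $C_X \times C$, a space homeomorphic to $C$. This proves 1., and 2.\ is clear.

For 3.\ we show first that if $U,V$ are clopen sets with $\pi(U) = \pi(V)$, then there is a homeomorphism $h\colon U \to V$ with $\pi h = \pi$. Let $U = U_1 \cup U_2$ be a clopen partition and put $A_i := \pi(U_i)$. A fibre that meets $V$ meets it in an infinite set, so there are disjoint finite sets $F_1,F_2 \subseteq V$ with $\pi(F_i) = A_i$. The closed sets
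$$F_1 \cup (V \setminus \pi^{-1}(A_2)) \qquad \text{and} \qquad F_2 \cup (V \setminus \pi^{-1}(A_1))$$
are disjoint. Separating them we get a clopen partition $V = V_1 \cup V_2$ with $\pi(V_i) = A_i$. Going back and forth, we obtain successively finer clopen partitions of $U$ and $V$, with mesh tending to $0$, in which corresponding pieces have the same image under $\pi$. They determine a homeomorphism $h\colon U \to V$. Every sufficiently small open neighbourhood of a point $p$ has image $\up\pi(p)$, so $\pi h = \pi$.

Now let $O$ be an invariant open set, let $p \in O$, and let $p' \neq p$ satisfy $\pi(p') = \pi(p)$. Choose disjoint clopen neighbourhoods $U \subseteq O$ of $p$ and $V$ of $p'$, both with image $\up\pi(p)$. Exchanging $U$ and $V$ by means of $h$ and $h^{-1}$, and fixing the rest of $C$, we see that $V \subseteq O$. Hence $O = \pi^{-1}(\pi(O))$. The other inclusion is obvious.
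\end{proof}

\begin{theorem}\label{thm:complete}
Let $L$ be an implicit expansion of $\Lint$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $L$ exists in every complete Heyting algebra,
\item $L$ exists in $\Op(2^\omega)$,
\item $L$ is equipollent to $\Lint$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only $(ii)\Rightarrow(iii)$ needs proof. By Lemmas \ref{lem:cantor} and \ref{lem:basic}.3, the logic $L$ exists in every finite Heyting algebra, and $\pi^{-1}$ preserves the new operations for every good $\pi$. Let $g\colon X \to Y$ be a p-morphism between nonempty finite posets.

Suppose first that $g$ is onto, and take a good $\pi\colon C \to X$. Both $\pi^{-1}$ and $\pi^{-1}g^{-1} = (g\pi)^{-1}$ preserve the new operations. Since $\pi^{-1}$ is one-to-one, so does $g^{-1}$. In general, apply this to the surjection from the disjoint union of $X$ and $Y$ onto $Y$ given by $g$ and the identity. Then compose with the projection $\Up(X) \times \Up(Y) \to \Up(X)$, using Lemma \ref{lem:basic}.2. So the new operations commute with all p-morphisms between finite posets, and Corollary \ref{cor:trivial} applies.
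\end{proof}

\begin{example}\label{ex:delta}
The Cantor space cannot be replaced by the real line. The axioms $\Delta x \imp x$ and $\Delta x \vee \neg\Delta x$, together with the rule $y \vee \neg y,\ y \imp x \vdash y \imp \Delta x$, define $\Delta x$ implicitly as the greatest complemented element below $x$. This connective exists in $\Op(\mathbb{R})$, where $\Delta 1 = 1$ and $\Delta U = 0$ for $U \neq 1$. It is not a term, because a Heyting term $t$ with $t(1) = 1$ sends dense open sets to dense open sets.
\end{example}

\section{Implicit connectives of Kripke frames and the $\mu$-calculi}\label{sec:mu}

In this section we characterize $\Mtw$, $\Mbi$ and $\Mtop$ as largest implicit expansions. We first express the new connectives by modal fixed point formulas, and then translate these into the bi-intuitionistic language.

Let $\mathbf{M} = (W,(R_j)_{j \in J},\bar{U})$ be a transition system, that is, a set with finitely many binary and unary relations, and let $w \in W$. The {\em $\omega$-expansion} of $\mathbf{M}$ at $w$ is the tree of all sequences
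$$s = (w_0,(j_1,k_1,w_1),\ldots,(j_r,k_r,w_r))$$
with $w_0 = w$, $j_i \in J$, $k_i \in \omega$ and $w_{i-1} \mathrel{R_{j_i}} w_i$. The {\em label} of $s$ is $\pi(s) := w_r$. The $j$-th relation of the tree links each node to its children whose last step has index $j$, and the unary relations are $\pi^{-1}\bar{U}$. We need the lemma from which Janin and Walukiewicz derive their characterization of the $\mu$-calculus.

\begin{proposition}[\cite{JW96}]\label{prop:JW}
For every monadic second-order sentence $\chi$ about rooted transition systems there is a formula $\psi$ of the modal $\mu$-calculus, with one pair of modalities for each $j \in J$, such that for all $\mathbf{M}$ and $w$, the formula $\psi$ is true at $w$ in $\mathbf{M}$ if and only if the $\omega$-expansion of $\mathbf{M}$ at $w$ satisfies $\chi$.
\end{proposition}

\subsection{The implicit expansions of $\LK$}

\begin{lemma}\label{lem:twoway}
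Let $f$ be a new connective of an implicit expansion $L$.
\begin{enumerate}
\item If $L$ expands $\LK$ and exists in every $\Cm(W,R)$, then there is a two-way $\mu$-formula $\psi$ such that $f(\bar{U}) = \psi(\bar{U})$ for all frames $(W,R)$ and all subsets $\bar{U}$.
\item If $L$ expands $\Lint$ and exists in every $\Up(W)$, then there is a two-way $\mu$-formula $\psi$ such that $f(\bar{U}) = \psi(\bar{U})$ for all posets $(W,\leq)$ and all up-sets $\bar{U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with 1. For $w \in W$ let $T_w$ be the $\omega$-expansion of $(W,R,R^{-1},\bar{U})$ at $w$, and let $R_+$ and $R_-$ be its two child relations. Regard $T_w$ as a frame with the relation $\rho := R_+ \cup R_-^{-1}$. It is a tree in which each edge has been given one orientation. A node labelled $v$ has exactly $\aleph_0$ $\rho$-successors labelled $v'$ for each $v'$ with $v \mathrel{R} v'$, exactly $\aleph_0$ $\rho$-predecessors labelled $v'$ for each $v'$ with $v' \mathrel{R} v$, and no other neighbours. So, if $s \in T_w$ and $s' \in T_{w'}$ have the same label, we can build a label-preserving isomorphism $(T_w,\rho) \to (T_{w'},\rho)$ that sends $s$ to $s'$, by induction on the distance from $s$.

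Let $T$ be the disjoint union of the frames $T_w$. We have just shown that the orbits of the group of label-preserving automorphisms of $T$ are the fibres of $\pi$. Moreover, $\pi$ is a bounded morphism of $T$ onto $(W,R)$. Hence $\pi^{-1}$ embeds $\Cm(W,R)$ onto the set of elements of $\Cm(T) \cong \prod_w \Cm(T_w)$ fixed by this group. By items 2.\ and 3.\ of Lemma \ref{lem:basic},
\begin{equation}\label{eq:root}
w \in f(\bar{U}) \iff \text{the root belongs to } f(\pi^{-1}\bar{U}), \text{ computed in } T_w.
\end{equation}
By Lemma \ref{lem:basic}.1, the operation $f$ is defined in $\Cm(T_w)$ by a fixed first-order formula. Its quantifiers range over sets of nodes, so the right side of \eqref{eq:root} is expressed by a fixed monadic second-order sentence in $R_+$, $R_-$, the root and the unary relations. Proposition \ref{prop:JW} provides $\psi$.

For 2.\ take $R$ to be $\leq$, and order $T_w$ by the reflexive transitive closure of $\rho$. This is a partial order, since an oriented tree has no directed cycles. Now $\pi$ is a p-morphism, and the invariant up-sets of $T$ are the preimages of the up-sets of $W$. So \eqref{eq:root} holds for $\Up(T_w)$. The up-sets of $T_w$ are its $\rho$-closed subsets, and we conclude as before.
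\end{proof}

\begin{theorem}\label{thm:K}
Let $L$ be an implicit expansion of $\LK$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $L$ exists in $\Cm(W,R)$ for every frame $(W,R)$,
\item there is a morphism from $L$ to the two-way $\mu$-calculus $\Mtw$.
\end{enumerate}
\end{theorem}

\begin{proof}
This follows from Lemmas \ref{lem:twoway}.1 and \ref{lem:morphism}.
\end{proof}

\subsection{The implicit expansions of $\Lint$}

In the formula given by Lemma \ref{lem:twoway}.2 the fixed point variables range over arbitrary subsets of a poset, which are not available in $\Up(W)$. We replace them by variables for up-sets and down-sets. We use Beki\'c's principle (see \cite{AN01}): the least solution of a monotone system $u = F(u,v)$, $v = G(u,v)$ over complete lattices is found by taking the least solution of either equation, with the other unknown as a parameter, and substituting it in the remaining one. The same holds for greatest solutions.

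Fix variables $\bar{x}$ that range over up-sets. A {\em sorted variable} $y$ is either {\em upper}, and ranges over up-sets, or {\em lower}, and ranges over down-sets. Put $y' := y$ in the first case and $y' := y^\cc$ in the second. An {\em upper expression} is a bi-intuitionistic $\mu$-formula $t(\bar{x},\bar{y}')$ in which $y_j'$ occurs only positively when $y_j$ is upper, and only negatively when $y_j$ is lower. A {\em lower expression} is the complement $t(\bar{x},\bar{y}')^\cc$ of a formula with the opposite polarities. We identify expressions that have the same values in all posets. Expressions are monotone in $\bar{y}$. Those of a given sort are closed under finite unions and intersections, and we may substitute an expression for a variable of its sort. A {\em lattice polynomial} is a term in $\cup$, $\cap$, the empty set and the whole set.

\begin{lemma}\label{lem:expressions}
\
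\begin{enumerate}
\item Consider a finite system $y_j = e_j$, where $e_j$ is an expression of the sort of $y_j$. The components of its least and greatest solutions are expressions in the remaining variables.
\item If $b$ is a lattice polynomial in expressions, then $\Box b$ and $\blacklozenge b$ are upper expressions, and $\lozenge b$ and $\blacksquare b$ are lower expressions.
\end{enumerate}
\end{lemma}

\begin{proof}
By Beki\'c's principle it suffices to prove 1.\ for one equation. The least and greatest solutions of $y = t$ are $\mu y'.t$ and $\nu y'.t$. Those of $y = t^\cc$ are $(\nu y'.t)^\cc$ and $(\mu y'.t)^\cc$. In both cases $y'$ is positive in $t$.

In 2., write $b$ as a finite intersection of sets $s^\cc \cup t$, and also as a finite union of sets $s^\cc \cap t$, with $s^\cc$ lower and $t$ upper. Then use the identities
\begin{align*}
\Box(s^\cc \cup t) & = s \imp t, & \blacklozenge(s^\cc \cap t) & = t \coimp s, \\
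\blacksquare(s^\cc \cup t) & = (s \coimp t)^\cc, & \lozenge(s^\cc \cap t) & = (t \imp s)^\cc,
\end{align*}
whose right sides have the required polarities.
\end{proof}

\begin{lemma}\label{lem:translation}
For every two-way $\mu$-formula $\psi(\bar{x})$ there is a bi-intuitionistic $\mu$-formula $t(\bar{x})$ such that $\Box\psi(\bar{U}) = t(\bar{U})$ for all posets and all up-sets $\bar{U}$.
\end{lemma}

\begin{proof}
We work with formulas in negation normal form, built from the literals $x_i$, $\neg x_i$ and from variables $\bar{Z}$ for arbitrary subsets, which occur without negation. We omit $\bar{x}$ from the notation. Let $G(\bar{Z})$ be a monotone operation on subsets, given in every poset, whose values are always up-sets or always down-sets. Call $G$ {\em tame} if it becomes an expression of that sort whenever lattice polynomials in sorted variables are substituted for $\bar{Z}$. We claim that every formula $\varphi(\bar{Z})$ can be written as
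$$\varphi(\bar{Z}) = B(\bar{Z},G_1(\bar{Z}),\ldots,G_r(\bar{Z})),$$
with $B$ a lattice polynomial and $G_1,\ldots,G_r$ tame.

We argue by induction on $\varphi$. Literals are tame, and the cases of constants, variables, $\wedge$ and $\vee$ are clear. If $\varphi$ has the stated form, then $\Box\varphi$, $\lozenge\varphi$, $\blacksquare\varphi$ and $\blacklozenge\varphi$ are themselves tame, by Lemma \ref{lem:expressions}.2.

Consider $\mu Z_0.\varphi$, where $\varphi = B(Z_0,\bar{Z},\bar{G}(Z_0,\bar{Z}))$. Take new variables $\bar{y}$ with the sorts of $\bar{G}$, and form the system
$$Z_0 = B(Z_0,\bar{Z},\bar{y}), \qquad \bar{y} = \bar{G}(Z_0,\bar{Z}).$$
Eliminating $\bar{y}$, we see that the first component of its least solution is $\mu Z_0.\varphi$. Now eliminate $Z_0$ instead. A lattice polynomial acts pointwise, so the least solution of the first equation is $B'(\bar{Z},\bar{y}) := B(\emptyset,\bar{Z},\bar{y})$. Let $\bar{G}'(\bar{Z})$ be the least solution of
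$$\bar{y} = \bar{G}(B'(\bar{Z},\bar{y}),\bar{Z}).$$
Then $\mu Z_0.\varphi = B'(\bar{Z},\bar{G}'(\bar{Z}))$. If lattice polynomials in sorted variables other than $\bar{y}$ are substituted for $\bar{Z}$, the right sides of the last system become expressions, because $\bar{G}$ is tame. So $\bar{G}'$ is tame by Lemma \ref{lem:expressions}.1. The case of $\nu$ is dual, and the claim is proved.

As $\psi$ has no free variables $\bar{Z}$, it is a lattice polynomial in expressions without sorted variables. By Lemma \ref{lem:expressions}.2, $\Box\psi$ is an upper expression $t(\bar{x})$.
\end{proof}

\begin{theorem}\label{thm:kripke}
Let $L$ be an implicit expansion of $\Lint$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $L$ exists in $\Up(W)$ for every poset $W$,
\item there is a morphism from $L$ to the bi-intuitionistic $\mu$-calculus $\Mbi$.
\end{enumerate}
If $L$ is axiomatic, these conditions hold if and only if $L$ is equipollent to $\Lint$.
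\end{theorem}

\begin{proof}
Assume $(i)$, let $f$ be a new connective, and take $\psi$ as in Lemma \ref{lem:twoway}.2. Since $f(\bar{U})$ is an up-set, it equals $\Box\psi(\bar{U})$. So $(ii)$ follows from Lemmas \ref{lem:translation} and \ref{lem:morphism}.2. The converse is Lemma \ref{lem:morphism}.1.

Suppose now that $L$ is axiomatic and satisfies $(i)$. The nodes of $T_w$ above the root form the $\omega$-expansion $T_w^+$ of $(W,\leq)$ at $w$, ordered by extension of sequences. Restriction is a homomorphism of $\Up(T_w)$ onto $\Up(T_w^+)$. Thus, by Lemma \ref{lem:basic}.4, the equivalence \eqref{eq:root} holds with $T_w^+$ in place of $T_w$. Let $g\colon X \to Y$ be a p-morphism between finite posets and let $x \in X$. Label $T_x^+$ by $g\pi$ and $T_{g(x)}^+$ by $\pi$. In both trees a node labelled $y$ has $\aleph_0$ children with each label in $\up y$, and no others. So they are isomorphic as labelled trees, and $x \in f(g^{-1}\bar{U})$ if and only if $g(x) \in f(\bar{U})$. By Corollary \ref{cor:trivial}, $L$ is equipollent to $\Lint$. The converse is clear.
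\end{proof}

Fixed points cannot be omitted from $(ii)$. In $\Up(W)$ the connective of Example \ref{ex:delta} sends $U$ to the union of the connected components contained in $U$, so that $\Delta x = \nu y.(x \wedge \neg(1 \coimp y))$. On the other hand, the truth of a formula without fixed points at a point depends only on a ball of bounded radius in the comparability graph.

We have not determined the implicit expansions by {\em rules} that exist in all finite Heyting algebras. They include $\LS + \Mbi$, and we leave their description open.

\subsection{The implicit expansions of $\LT$}

\begin{theorem}\label{thm:S4}
Let $L$ be an implicit expansion of $\LT$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $L$ exists in $\Cm(X)$ for every topological space $X$,
\item there is a morphism from $L$ to the topological $\mu$-calculus $\Mtop$.
\end{enumerate}
\end{theorem}

\begin{proof}
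By Lemma \ref{lem:morphism}.1 we only have to prove $(i)\Rightarrow(ii)$. We regard preorders as spaces whose open sets are the up-sets. Let $W$ be a countable preorder, and let $T_w^+$ be its $\omega$-expansion at $w$, ordered by extension. Let $X_w$ be the same set with the topology generated by the cones $\up s$ and their complements. A base of clopen neighbourhoods of $s$ is obtained by removing from $\up s$ the cones of finitely many children of $s$. Each of these neighbourhoods is isomorphic to $T_{\pi(s)}^+$ as a labelled tree, and so homeomorphic to $X_{\pi(s)}$ by a label-preserving map that sends $s$ to the root.

Let $X$ be the topological sum of the $X_w$. The labelling $\pi\colon X \to W$ is continuous, open and onto. Two distinct nodes with the same label have disjoint basic neighbourhoods, which can be exchanged by a label-preserving homeomorphism of $X$. So the fibres of $\pi$ are the orbits of a group of homeomorphisms. By items 2.\ and 3.\ of Lemma \ref{lem:basic}, every new connective $f$ satisfies
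\begin{equation}\label{eq:top}
w \in f(\bar{U}) \iff \text{the root belongs to } f(\pi^{-1}\bar{U}), \text{ computed in } \Cm(X_w).
\end{equation}

Now $T_w^+$ is itself a countable poset. Its $\omega$-expansion at the root, with labels carried to $W$ by $\pi$, is isomorphic to $T_w^+$ as a labelled tree, because each node labelled $v$ has $\aleph_0$ children with each label in $\up v$. Applying \eqref{eq:top} to both $W$ and $T_w^+$, we see that $\Cm(X_w)$ may be replaced in \eqref{eq:top} by the algebra $\Cm(T_w^+)$ of the poset $T_w^+$. The order of a tree is monadic second-order definable from its child relation. So Lemma \ref{lem:basic}.1 and Proposition \ref{prop:JW} give a $\mu$-formula that agrees with $f$ on all countable preorders.

In view of Lemma \ref{lem:morphism}.2, it remains to see that $\Mtop$ is complete for finite preorders. If $\Gamma \vdash \varphi$ holds in them, with $\Gamma$ finite, then by passing to generated subframes we find that $\Box\bigwedge\Gamma \imp \varphi$ is valid in them. Kozen's system with the axioms of S4 is complete for finite preorders \cite[Section 3]{GH16}, and its axioms and rules are sound in every space. Hence $\Box\bigwedge\Gamma \imp \varphi$ is valid in every space, and the rule belongs to $\Mtop$.
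\end{proof}

\begin{thebibliography}{99}

\bibitem{AN01}
A.~Arnold and D.~Niwi\'nski.
\newblock {\em Rudiments of $\mu$-calculus}.
\newblock North-Holland, Amsterdam, 2001.

\bibitem{Bel62}
N.~D. Belnap.
\newblock Tonk, plonk and plink.
\newblock {\em Analysis}, 22:130--134, 1962.

\bibitem{Cai04}
X.~Caicedo.
\newblock Implicit connectives of algebraizable logics.
\newblock {\em Studia Logica}, 78:155--170, 2004.

\bibitem{Cai07}
X.~Caicedo.
\newblock Implicit operations in MV-algebras and the connectives of \L ukasiewicz logic.
\newblock In {\em Algebraic and Proof-theoretic Aspects of Non-classical Logics}, volume 4460 of {\em Lecture Notes in Computer Science}, pages 50--68. Springer, 2007.

\bibitem{CC01}
X.~Caicedo and R.~Cignoli.
\newblock An algebraic approach to intuitionistic connectives.
\newblock {\em J. Symbolic Logic}, 66:1620--1636, 2001.

\bibitem{CCDG}
M.~Campercholi, D.~Casta\~no, J.~P. D\'{\i}az Varela, and J.~Gispert.
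\newblock Algebraic expansions of logics and algebras and a case study of Abelian $\ell$-groups and perfect MV-algebras.
\newblock arXiv:2006.09572, 2020.

\bibitem{CV11}
M.~Campercholi and D.~Vaggione.
\newblock Axiomatizability by $\forall\exists!$-sentences.
\newblock {\em Arch. Math. Logic}, 50:713--725, 2011.

\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev.
\newblock {\em Modal logic}.
\newblock Oxford University Press, 1997.

\bibitem{DO09}
A.~Dawar and M.~Otto.
\newblock Modal characterisation theorems over special classes of frames.
\newblock {\em Ann. Pure Appl. Logic}, 161:1--42, 2009.

\bibitem{ES11}
R.~C. Ertola Biraben and H.~J. San Mart\'{\i}n.
\newblock On some compatible operations on Heyting algebras.
\newblock {\em Studia Logica}, 98:331--345, 2011.

\bibitem{Gab77}
D.~M. Gabbay.
\newblock On some new intuitionistic propositional connectives. I.
\newblock {\em Studia Logica}, 36:127--139, 1977.

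\bibitem{GH16}
R.~Goldblatt and I.~Hodkinson.
\newblock Spatial logic of modal mu-calculus and tangled closure operators.
\newblock arXiv:1603.01766, 2016.

\bibitem{Hod93}
W.~Hodges.
\newblock {\em Model theory}.
\newblock Cambridge University Press, 1993.

\bibitem{JW96}
D.~Janin and I.~Walukiewicz.
\newblock On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic.
\newblock In {\em CONCUR '96}, volume 1119 of {\em Lecture Notes in Computer Science}, pages 263--277. Springer, 1996.

\bibitem{Koz83}
D.~Kozen.
\newblock Results on the propositional $\mu$-calculus.
\newblock {\em Theoret. Comput. Sci.}, 27:333--354, 1983.

\bibitem{KM86}
A.~V. Kuznetsov and A.~Yu. Muravitsky.
\newblock On superintuitionistic logics as fragments of proof logic extensions.
\newblock {\em Studia Logica}, 45:77--99, 1986.

\bibitem{MT44}
J.~C.~C. McKinsey and A.~Tarski.
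\newblock The algebra of topology.
\newblock {\em Ann. of Math.}, 45:141--191, 1944.

\bibitem{Mur81}
A.~Yu. Muravitsky.
\newblock Finite approximability of the $I^{\Delta}$ calculus and the existence of an extension having no model.
\newblock {\em Math. Notes}, 29:463--468, 1981.

\bibitem{Pie72}
R.~S. Pierce.
\newblock Compact zero-dimensional metric spaces of finite type.
\newblock {\em Mem. Amer. Math. Soc.}, 130, 1972.

\bibitem{Rau74}
C.~Rauszer.
\newblock Semi-Boolean algebras and their applications to intuitionistic logic with dual operations.
\newblock {\em Fund. Math.}, 83:219--249, 1974.

\bibitem{Var98}
M.~Y. Vardi.
\newblock Reasoning about the past with two-way automata.
\newblock In {\em ICALP '98}, volume 1443 of {\em Lecture Notes in Computer Science}, pages 628--641. Springer, 1998.

\end{thebibliography}

\end{document}
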